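\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\newtheorem{cor}[propn]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[propn]{Remark}

\newcommand{\di}{\mathrm{d}}
\newcommand{\Hh}{\mathscr{H}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\ch}{ch}

\title{Sharp curvature estimates for $3$-Sasaki structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
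We bound from below the mean square of the Weyl tensor of a compact $3$-Sasaki manifold $M^{4n+3}$, with no assumption on regularity, symmetry or volume. If $b_2(M)>0$ and $n\geq 3$ the bound is $192n(n+1)$, and it is attained precisely when $M$ is covered by $\mathrm{SU}(n+2)/\mathrm{S}(\mathrm{U}(n)\times \mathrm{U}(1))$. This is a higher dimensional counterpart of Gursky's inequality for $4$-manifolds. Without topological assumptions we show that a metric of non-constant curvature has mean square Weyl curvature greater than $\frac{256}{9}n(2n+1)$, which is within a factor $9/2$ of the optimal value in every dimension. Consequences include a gap in the Miyaoka-Yau inequality for twistor spaces and a dimension independent gap in the Hilbert series of hyperk\"ahler cones with smooth link.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction} \label{intro}
Let $M^{4n+3}$, $n \geq 1$, be a compact connected manifold carrying a $3$-Sasaki structure $(g,\xi)$, with Reeb fields $\xi=(\xi_1,\xi_2,\xi_3)$. The metric $g$ is Einstein with constant $4n+2$, so its curvature differs from that of the unit sphere only by the Weyl tensor $W$. The same tensor is the curvature of the hyperk\"ahler cone $CM$, and it is the hyperk\"ahler part of the curvature of the quaternion K\"ahler orbifold $Q=M/\mathrm{Sp}(1)$. This paper is about the invariant
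$$\W(g):=\frac{1}{\vol(M)}\int_M \vert W\vert^2\vol, \qquad \vert W\vert^2=\sum_{i,j,k,l} W_{ijkl}^2 .$$

Nagy and Semmelmann \cite{NS} proved that the spectrum of $g$ is separated from that of the round sphere: unless the curvature is constant, non-constant homogeneous harmonic functions on $CM$ of positive degree grow at least quadratically. The number $\W(g)$ is spectral as well. It is the first local heat invariant which can tell $g$ from a round metric, and it controls the multiplicities of the limiting eigenvalues found in \cite{NS}, see Section \ref{hol}. Our aim is to find out how small $\W(g)$ can be without vanishing.

For $n=1$ the answer comes from four dimensional geometry. The inequalities of Gursky \cite{Gu} and Gursky-LeBrun \cite{GL}, extended to orbifolds by Sung \cite{Su}, apply to $Q$ and yield $\W(g)=0$ or $\W(g) \geq 384$. They depend on the conformal invariance of $\int \vert W\vert^2$ in dimension $4$. On Einstein manifolds of dimension $m>4$ the known gap theorems, see e.g.\ \cite{Si,HV}, use the Sobolev inequality and bound the $L^{m/2}$ norm of $W$ from below. They give no information on the $L^2$ norm, which is the one measured by the heat expansion and by Chern numbers.

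To formulate the first result consider the homogeneous $3$-Sasaki manifold
$$N_n:=\mathrm{SU}(n+2)/\mathrm{S}(\mathrm{U}(n)\times \mathrm{U}(1)),$$
which fibres over the Grassmannian $\mathrm{Gr}_2(\bbC^{n+2})$.

\begin{thm} \label{main1}
Let $(M^{4n+3},g,\xi)$ be a compact $3$-Sasaki manifold with $b_2(M)>0$ and $n \geq 3$. Then
$$\W(g) \geq 192\,n(n+1).$$
Equality holds if and only if the universal cover of $(M,g)$ is isometric to $N_n$.
\end{thm}

LeBrun and Salamon \cite{LS} showed that $N_n$ is the only \emph{regular} $3$-Sasaki manifold of its dimension with $b_2>0$. All regular $3$-Sasaki manifolds are now known to be homogeneous, by the recent solution of the LeBrun-Salamon conjecture \cite{OAI,HLW}, see also \cite{Fu}. Without regularity both statements fail: in each dimension there are infinitely many examples with $b_2=1$, see \cite{BGM}, and no classification is available. Theorem \ref{main1} says that in this larger class $N_n$ is still singled out, as the minimiser of $\W$.

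Our second result has no hypothesis on topology or dimension.

\begin{thm} \label{main2}
Let $(M^{4n+3},g,\xi)$ be a compact $3$-Sasaki manifold. If the sectional curvature of $g$ is not constant then
$$\W(g) > \frac{256}{9}\,n(2n+1).$$
\end{thm}

The value of $\W$ on $N_n$ is at most $9/2$ times this bound, for every $n$.

\begin{rem} \label{rmk-I}
\begin{itemize}
\item[(i)] We do not reach the sharp constant in all cases. For $n=2$ and $b_2(M)>0$ our proof gives only $\frac{20}{21}$ of the bound in Theorem \ref{main1}. For $n\geq 2$ and $b_2(M)=0$ we do not know whether a metric of non-constant curvature must satisfy $\W(g) \geq 192n(n+1)$.
\item[(ii)] The proofs use only local identities, linear elliptic theory and integration by parts. The two inequalities therefore hold for compact $3$-Sasaki orbifolds, and thus for compact quaternion K\"ahler orbifolds of scalar curvature $16n(n+2)$.
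\end{itemize}
\end{rem}

Both theorems can be stated in terms of complex geometry. Let $Z$ be the twistor space of $M$, a contact Fano orbifold of complex dimension $2n+1$, and let $c_1,c_2$ be its orbifold Chern classes. Write $\Hol_m$ for the space of $m$-homogeneous holomorphic functions on the cone.

\begin{cor} \label{main3}
Let $(M^{4n+3},g,\xi)$ be compact and $3$-Sasaki. The number $\kappa$ defined by
\begin{equation} \label{MY}
\big(4(n+1)c_2-(2n+1)c_1^2\big)c_1^{2n-1}=\frac{\kappa}{n+1}\,c_1^{2n+1}
\end{equation}
satisfies, as $t \to 1$ and for some $\gamma>0$,
\begin{equation} \label{Hilb}
\sum_{m \geq 0}\dim_{\bbC}\Hol_m\, t^m=\frac{\gamma}{(1-t)^{2n+2}}\Big(1+\frac{\kappa}{12}(1-t)^2+O((1-t)^3)\Big).
\end{equation}
Moreover
\begin{itemize}
\item[(i)] either $\kappa=0$ and $g$ has constant curvature, or $\kappa>\frac{4}{9}$;
\item[(ii)] if $b_2(M)>0$ and $n \geq 3$ then $\kappa \geq \frac{3n+3}{2n+1}$, with equality exactly when $M$ is covered by $N_n$.
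\end{itemize}
\end{cor}

The Miyaoka-Yau inequality for the K\"ahler-Einstein orbifold $Z$ is the statement $\kappa \geq 0$. By a theorem of Odaka \cite[Corollary 1.3]{Od} every isolated symplectic singularity is the vertex of a cone over a compact $3$-Sasaki manifold. Corollary \ref{main3} thus constrains the Hilbert series, for the resulting grading, of all such singularities of complex dimension at least $4$. For linear symplectic circle quotients the Laurent coefficients at $t=1$ were computed by Herbig and Seaton \cite{HS}.

\subsection{Outline of the paper}
As in \cite{CT,NS}, we derive identities on the cone and integrate them along the link. Let $\varphi$ be a harmonic $2$-form or the curvature tensor. In Section \ref{cone} we solve $(\Delta+8n)\psi=\vert \varphi\vert^2$ and show that this scalar equation implies a tensorial one, of Poincar\'e-Lelong type. From it we obtain in Proposition \ref{int} a lower bound for the $L^2$ norm of $\vert \varphi\vert^2/\psi$, which takes the place of the Sobolev inequality. In Section \ref{est} the Bochner formula for $\varphi$ is integrated against the weight $1/\psi$. This amounts to comparing $W$ with a tensor quadratic in $\varphi$, modelled on the curvature of a circle reduction of flat space. Taking $\varphi$ to be a harmonic form proves Theorem \ref{main1}, and taking it to be the curvature proves Theorem \ref{main2}. Corollary \ref{main3} is derived in Section \ref{hol}.

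\section{Identities on the hyperk\"ahler cone} \label{cone}
\subsection{Horizontal tensors and their spinor description} \label{prel}
For the background in this section see \cite{BG,Sa}. From now on integrals over $M$ refer to the Riemannian measure \emph{normalised to have total mass one}. Norms are full tensor norms, $\Delta=\di^{\star}\di$ is the non-negative Laplacian of $g$, and $\dv B=\sum_i(\nabla_{e_i}B)(e_i,\cdot)$.

The cone $CM=M \times \bbR_{+}$ has metric $\di r^2+r^2g$, Levi-Civita connection $\nabla$ and parallel complex structures $J_1,J_2,J_3$. We put $J_0=\mathrm{id}$; the indices $\mu,\nu$ run from $0$ to $3$ and $a$ from $1$ to $3$. For a tangent vector $Y$ we write $Y_{\mu}:=J_{\mu}Y$. One has $\nabla(r\partial_r)=\mathrm{id}$ and $\xi_a=-J_a(r\partial_r)$. We identify $M$ with $\{r=1\}$. The Laplacian of the cone satisfies
\begin{equation} \label{lap}
\Delta^{c}(r^ju)=r^{j-2}\big(\Delta u-j(j+4n+2)u\big), \qquad u \in C^{\infty}M.
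\end{equation}
Let $\Hh$ be the orthogonal complement of $\partial_r,\xi_1,\xi_2,\xi_3$. A covariant tensor is \emph{horizontal} if it vanishes whenever one argument is orthogonal to $\Hh$. A function on $M$ is \emph{basic} if it is annihilated by the $\xi_a$. For basic $u$ let $H_u$ be the restriction to $\Hh$ of its Hessian. Then $\tr H_u=-\Delta u$, and along $M$
\begin{equation} \label{hess}
\Hess(r^ju)\vert_{\Hh}=H_u+j\,u\,g.
\end{equation}
A $2$-tensor is called \emph{Hermitian} if it is invariant under all three $J_a$. A symmetric $2$-tensor splits orthogonally as $B=B^{Q}+B^{\perp}$, with Hermitian part $B^Q=\frac14\sum_{\mu}B(J_{\mu}\cdot,J_{\mu}\cdot)$.

The complexified cotangent bundle of $CM$ is $E \otimes \bbC^2$, where $E$ is a Hermitian symplectic bundle of rank $2n+2$ and the connection is trivial on $\bbC^2$. Hermitian symmetric tensors are the real elements of $\Lambda^2E$, Hermitian $2$-forms are the real elements of $\Sym^2E$, and hyperk\"ahler curvature tensors are the real elements of $\Sym^4E \subseteq \Sym^2E \otimes \Sym^2E$. The last two identifications are normalised to be isometric.

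The curvature tensor $R=r^2W$ of the cone is horizontal. It is symmetric in its $E$-indices, whereas the tensors $\sum_{\mu}Y_{\mu} \otimes J_{\nu}Y_{\mu}$ are skew in theirs. Hence
\begin{equation} \label{curv}
\sum_{\mu}R(X,Y_{\mu})Y_{\mu}=0, \qquad \sum_{\mu}R(Y_{\mu},J_aY_{\mu})=0.
\end{equation}

Galicki and Salamon \cite{GS} proved that harmonic $2$-forms on $M$ are horizontal and Hermitian. In the rest of this section, and in Section \ref{boch}, the pair $(k,\varphi)$ is one of the following:
\begin{itemize}
\item[(a)] $k=2$ and $\varphi=\alpha$ is the pull-back to $CM$ of a non-zero harmonic $2$-form on $M$;
\item[(b)] $k=4$ and $\varphi=R$, assumed not to vanish identically.
\end{itemize}
In both cases $\varphi$ is a horizontal real section of $\Sym^kE$, invariant under the $\xi_a$, such that
\begin{equation} \label{phi}
\nabla_{r\partial_r}\varphi=-2\varphi, \qquad \nabla\varphi \in \Gamma(\Sym^{k+1}E \otimes \bbC^2).
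\end{equation}
The second property is the spinor form of $\di\alpha=0$, respectively of the second Bianchi identity. As for \eqref{curv}, it implies
\begin{equation} \label{K}
\sum_{\mu}\big(Z_{\mu} \lrcorner \nabla_{Y_{\mu}}\varphi+Y_{\mu} \lrcorner \nabla_{Z_{\mu}}\varphi\big)=0
\end{equation}
for all $Y,Z$. Define a basic function $f\geq0$ and a symmetric tensor $T$ by
$$\vert \varphi\vert^2=r^{-4}f, \qquad T(X,Y):=\langle X \lrcorner \varphi,Y \lrcorner \varphi\rangle .$$
The tensor $T$ is horizontal, Hermitian and non-negative, with trace $\vert\varphi\vert^2$. In particular
\begin{equation} \label{quarter}
4T(X,X) \leq \vert \varphi\vert^2\vert X\vert^2.
\end{equation}
Let $A$ be the non-negative endomorphism of $E$ obtained by contracting $k-1$ indices of $\varphi \otimes \overline{\varphi}$. Then
\begin{equation} \label{AT}
T=\tfrac12 A \otimes \mathrm{id}_{\bbC^2}, \qquad \tr A=\vert\varphi\vert^2, \qquad \tr A^2=2\vert T\vert^2.
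\end{equation}

\subsection{A formula of Poincar\'e-Lelong type}
We say that a Hermitian symmetric tensor $B$ on $CM$ is \emph{closed} if
\begin{equation} \label{closed}
(\nabla_XB)(Y,Y)=\sum_{\mu}(\nabla_{Y_{\mu}}B)(Y_{\mu},X) \quad \mbox{for all } X,Y.
\end{equation}
This is a form of the HKT condition. Local potentials for such tensors were constructed in \cite{BS}, the corresponding plurisubharmonic functions are those of \cite{AV}, and potentials for characteristic forms on hyperk\"ahler manifolds appear in \cite{GK}. We need a global homogeneous potential for $T$, and construct it directly.

\begin{lemma} \label{l-closed}
The following hold.
\begin{itemize}
\item[(i)] $T$ is closed.
\item[(ii)] $(\Hess v)^Q$ is closed for every $v \in C^{\infty}CM$.
\item[(iii)] If $B$ is closed then $\dv B=\frac14\di \tr B$ and $\nabla^{\star}\nabla B=-(\Hess \tr B)^Q$.
\end{itemize}
\end{lemma}
\begin{proof}
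(i) View $\varphi$ as a closed $2$-form $F$, with values in $\Lambda^2$ when $k=4$. With respect to an orthonormal frame, $T(X,Y)=\sum_i\langle F(X,e_i),F(Y,e_i)\rangle$. Expand the right hand side of \eqref{closed} by the Leibniz rule. The terms containing $\sum_{\mu}Y_{\mu} \lrcorner\nabla_{Y_{\mu}}F$ vanish by \eqref{K}. In the others replace $e_i$ by $J_{\mu}e_i$; as $F$ is Hermitian they become
$$\sum_i\Big\langle F(Y,e_i),\sum_{\mu}(\nabla_{Y_{\mu}}F)(X,J_{\mu}e_i)\Big\rangle .$$
Using first \eqref{K} and then that $F$ is closed, we get for any $Z$
\begin{equation*}
\begin{split}
\sum_{\mu}(\nabla_{Y_{\mu}}F)(X,Z_{\mu})&=\frac12\sum_{\mu}\big((\nabla_{Y_{\mu}}F)(X,Z_{\mu})-(\nabla_{Z_{\mu}}F)(X,Y_{\mu})\big)\\
&=\frac12\sum_{\mu}(\nabla_XF)(Y_{\mu},Z_{\mu})=2(\nabla_XF)(Y,Z).
\end{split}
\end{equation*}
The previous sum therefore equals $(\nabla_XT)(Y,Y)$.\\
(ii) For $B=(\Hess v)^Q$ the right hand side of \eqref{closed} is
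$$\frac14\sum_{\mu,\nu}(\nabla^2_{Y_{\mu},J_{\nu}Y_{\mu}}\di v)(J_{\nu}X).$$
When $\nu \neq 0$ the tensor $\sum_{\mu}Y_{\mu} \otimes J_{\nu}Y_{\mu}$ is skew, so its contribution is a curvature term, which vanishes by the second identity in \eqref{curv}. By the first identity in \eqref{curv} the contribution of $\nu=0$ equals $\frac14\sum_{\mu}(\nabla^2_{X,Y_{\mu}}\di v)(Y_{\mu})=(\nabla_XB)(Y,Y)$.\\
(iii) The first formula is the trace of \eqref{closed} over $Y$. Next take the divergence of \eqref{closed} in the variable $X$ and commute the two derivatives on the right. The curvature terms vanish by \eqref{curv} and Ricci flatness. We are left with
$$-(\nabla^{\star}\nabla B)(Y,Y)=\sum_{\mu}(\nabla_{Y_{\mu}}\dv B)(Y_{\mu})=\frac14\sum_{\mu}(\Hess \tr B)(Y_{\mu},Y_{\mu}),$$
as claimed.
\end{proof}

Let $\psi \in C^{\infty}M$ be the solution of
$$\Delta\psi+8n\psi=f.$$
It is basic by uniqueness and strictly positive by the strong maximum principle.

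\begin{propn} \label{PL}
We have $T=-(\Hess(r^{-2}\psi))^Q$ on $CM$.
\end{propn}
\begin{proof}
The tensor $U:=T+(\Hess(r^{-2}\psi))^Q$ is closed by Lemma \ref{l-closed} and trace free by \eqref{lap}. Hence $\nabla^{\star}\nabla U=0$. Homogeneity gives $\nabla_{r\partial_r}U=-4U$, so $\vert U\vert^2=r^{-8}u$ with $u \in C^{\infty}M$ and
$$-\tfrac12\Delta^c\vert U\vert^2=\vert \nabla U\vert^2 \geq 16r^{-2}\vert U\vert^2.$$
By \eqref{lap}, integration over $M$ yields $-4(4n-6)\int_Mu \geq 16\int_Mu$. Since $n \geq 1$ this forces $u=0$.
\end{proof}

\subsection{Integral formulas for the potential}
\begin{lemma} \label{l-parts}
For any basic function $u$ we have
\begin{itemize}
\item[(i)] $\int_M\langle T,H_u\rangle=-\frac14\int_Mf\,\Delta u$;
\item[(ii)] $\int_M\vert H_u^{\perp}\vert^2=\frac34\int_M\big((\Delta u)^2-8(n+1)\vert \di u\vert^2\big)$.
\end{itemize}
\end{lemma}
\begin{proof}
If $B$ is a horizontal symmetric tensor on $CM$, the vector field $B(\grad u)$ is tangent to the level sets of $r$. Its divergence in $CM$ thus restricts to its divergence in $M$, so that
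\begin{equation} \label{stokes}
\int_M\langle B,H_u\rangle=-\int_M(\dv B)(\grad u).
\end{equation}
Part (i) follows by taking $B=T$ and using Lemma \ref{l-closed}.

For (ii) let $v:=r^2u$ and $B:=(\Hess v)^{\perp}$. From $\nabla(J_{\mu}r\partial_r)=J_{\mu}$, $\di v(r\partial_r)=2v$ and $\di v(\xi_a)=0$ we get $\Hess v(J_{\mu}r\partial_r,J_{\mu}X)=\di v(X)$ for each $\mu$. Therefore $B$ is horizontal, and $B=H_u^{\perp}$ along $M$ by \eqref{hess}. Ricci flatness gives $\dv\Hess v=-\di\Delta^cv$, while $\dv(\Hess v)^Q=-\frac14\di\Delta^cv$ by Lemma \ref{l-closed}. Thus $\dv B=-\frac34\di(\Delta u-8(n+1)u)$ and \eqref{stokes} applies.
\end{proof}

Part (ii) contains the known lower bound $8(n+1)$ for the first eigenvalue of the basic Laplacian, see \cite{LeB,NS}. We will apply it to the logarithm of the potential. Along $M$ put
$$\rho:=-\log\psi, \qquad S:=\psi^{-1}T, \qquad s:=\tr S=\psi^{-1}f, \qquad p:=\vert \di\rho\vert^2 .$$
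By Proposition \ref{PL} and \eqref{hess} we have, on $\Hh$,
\begin{equation} \label{S}
S=2g+H_{\rho}^Q-(\di\rho \otimes \di\rho)^Q, \qquad s=8n-\Delta\rho-p.
\end{equation}
All our estimates will be expressed through the five numbers
\begin{equation*}
\begin{split}
&\sigma_1:=\int_Ms, \qquad \sigma_2:=\int_Ms^2, \qquad \tau:=4\int_M\vert S\vert^2,\\
&\varepsilon_1:=\int_Msp, \qquad \varepsilon_2:=\int_M\big(sp-4S(\grad\rho,\grad\rho)\big).
\end{split}
\end{equation*}
Note that $\sigma_1>0$ and $\varepsilon_1 \geq 0$, and that $\varepsilon_2 \geq 0$ by \eqref{quarter}.

\begin{propn} \label{int}
The following hold.
\begin{itemize}
\item[(i)] $\sigma_1=8n-\int_Mp$.
\item[(ii)] $\tau=\sigma_2-8(n-1)\sigma_1+2\varepsilon_2$.
\item[(iii)] $\sigma_2 \geq \frac{64}{3}n(2n+1)+\frac83(n-1)\sigma_1-\frac23\varepsilon_2$.
\end{itemize}
\end{propn}
\begin{proof}
(i) Integrate the second equation in \eqref{S}.\\
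(ii) For $u=e^{\rho}$ we have $H_u=u(H_{\rho}+\di\rho \otimes \di\rho)$ and
\begin{equation} \label{erho}
\Delta e^{\rho}=e^{\rho}(\Delta\rho-p)=e^{\rho}(8n-s-2p).
\end{equation}
As $S$ is Hermitian, \eqref{S} gives $\langle S,H_{\rho}\rangle=\vert S\vert^2-2s+S(\grad\rho,\grad\rho)$. After multiplication by $4$, Lemma \ref{l-parts}(i) thus reads
$$\tau-8\sigma_1+2(\varepsilon_1-\varepsilon_2)=\sigma_2-8n\sigma_1+2\varepsilon_1 .$$
(iii) Write $\delta:=\int_Mp$ and $z:=\int_Mp^2$. From \eqref{S} and (i) we obtain
\begin{equation*}
\begin{split}
\int_M(\Delta\rho)^2&=\sigma_2-64n^2+2\varepsilon_1+z,\\
2\int_MH_{\rho}(\grad\rho,\grad\rho)&=\int_Mp\,\Delta\rho=8n\delta-\varepsilon_1-z,\\
2\int_MH^Q_{\rho}(\grad\rho,\grad\rho)&=\tfrac12(\varepsilon_1-\varepsilon_2)-4\delta+\tfrac12z .
\end{split}
\end{equation*}
Moreover $\vert(\di\rho \otimes \di\rho)^{\perp}\vert^2=\frac34p^2$. Together with Lemma \ref{l-parts}(ii) this leads to
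\begin{equation*}
\begin{split}
0 &\leq \int_M\vert H_{\rho}^{\perp}+(\di\rho \otimes \di\rho)^{\perp}\vert^2\\
&=\tfrac34\big(\sigma_2-64n^2+2\varepsilon_1+z-8(n+1)\delta\big)+(8n\delta-\varepsilon_1-z)\\
&\qquad-\big(\tfrac12(\varepsilon_1-\varepsilon_2)-4\delta+\tfrac12z\big)+\tfrac34z\\
&=\tfrac34(\sigma_2-64n^2)+2(n-1)\delta+\tfrac12\varepsilon_2 .
\end{split}
\end{equation*}
Substituting $\delta=8n-\sigma_1$ gives the claim.
\end{proof}

The quartic term $z$ has cancelled for every $n$. When $n=1$, part (iii) expresses the conformal invariance of the Gauss-Bonnet integral on $Q$.

\section{Estimates on the Weyl tensor} \label{est}
\subsection{A weighted Bochner inequality} \label{boch}
Let $\widehat{R}$ be the symmetric endomorphism of $\Sym^2E$ defined by $R$. On $2$-forms it acts by $(\widehat{R}\alpha)_{ij}=\sum_{k,l}R_{ijkl}\alpha_{kl}$, the sign being chosen so that $R_{ijij}$ is a sectional curvature. We denote by $\Pi$ the symmetrisation over all $E$-indices of a tensor; this is an orthogonal projection. Finally, along $M$ put
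$$P:=\langle\nabla^{\star}\nabla\varphi,\varphi\rangle .$$

\begin{lemma} \label{l-W}
In case (a) we have $P=\langle R,\Pi(\alpha \otimes \alpha)\rangle$. In case (b) we have $P=3\langle R,\Pi(\widehat{R}^2)\rangle$, where $\widehat{R}^2$ is regarded as a section of $\Sym^2E \otimes \Sym^2E$.
\end{lemma}
\begin{proof}
By \eqref{phi} the $E$-index of the inner derivative in $\nabla^{\star}\nabla\varphi$ may be exchanged with the first index of $\varphi$. Now commute the two derivatives. What appears besides curvature is a derivative of a symplectic trace of $\nabla\varphi$, and this trace is zero by symmetry. The curvature acting on the contracted index gives a trace of $R$, which is zero too. Its actions on the other $k-1$ indices all have the same symmetrisation. Hence
$$\nabla^{\star}\nabla\varphi=c_0(k-1)\,\Pi(\widehat{R}\varphi),$$
where $\widehat{R}$ acts on two indices of $\varphi$ and $c_0$ does not depend on $k$. For $k=2$ this is the Bochner formula $\nabla^{\star}\nabla\alpha=\widehat{R}\alpha$ for harmonic $2$-forms on a Ricci flat manifold, so $c_0=1$. Thus $P=\langle\widehat{R}\alpha,\alpha\rangle$ in case (a) and $P=3\tr\widehat{R}^3$ in case (b). Both claims follow since $\Pi R=R$.
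\end{proof}

Next we bound $P$ from below by completing a square. This is the mechanism behind the refined Kato inequalities of \cite{CGH}; here it matters that the dependence on $T$ is retained.

\begin{propn} \label{kato}
For every $\beta \in \bbR$ we have
$$\int_M\frac{P}{\psi} \geq (8n+4k-8n\beta)\sigma_1+\beta\sigma_2+2\beta\varepsilon_1-\Big(\beta+\frac12\Big)^2\,\frac{(k+2)\varepsilon_1-k\varepsilon_2}{2(k+1)} .$$
If equality holds and $\rho$ is constant, then $\nabla\varphi$ vanishes on horizontal arguments.
\end{propn}
\begin{proof}
For $x \in E$ one has $(k+1)\vert\Pi(x \otimes \varphi)\vert^2=\vert x\vert^2\vert\varphi\vert^2+k\langle Ax,x\rangle$. By \eqref{phi} and \eqref{AT}, any real tangent vector $X$ of $CM$ therefore satisfies
$$\vert\nabla\varphi+\Pi(X^{\flat} \otimes \varphi)\vert^2=\vert\nabla\varphi\vert^2+X\vert\varphi\vert^2+\frac{\vert X\vert^2\vert\varphi\vert^2+2kT(X,X)}{k+1}.$$
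Put $c:=\beta+\frac12$ and, along $M$, choose $X=c\grad\rho+2(k+1)\partial_r$. Since $\partial_r\vert\varphi\vert^2=-4f$ and $T$ is horizontal,
$$\vert\nabla\varphi\vert^2 \geq 4(k+1)f-c\langle\di f,\di\rho\rangle-c^2\,\frac{fp+2kT(\grad\rho,\grad\rho)}{k+1}.$$
On the other hand \eqref{lap} gives
\begin{equation} \label{P}
P=\vert\nabla\varphi\vert^2+\tfrac12\Delta^c\vert\varphi\vert^2=\vert\nabla\varphi\vert^2+(8n-4)f+\tfrac12\Delta f .
\end{equation}
Multiply by $\psi^{-1}=e^{\rho}$ and integrate. By \eqref{erho} the terms containing derivatives of $f$ add up to
$$\Big(\frac12-c\Big)\int_Mf\,\Delta e^{\rho}=\beta(\sigma_2-8n\sigma_1+2\varepsilon_1).$$
As $4\int_MS(\grad\rho,\grad\rho)=\varepsilon_1-\varepsilon_2$, the inequality follows.

If equality holds and $\rho$ is constant then $\nabla\varphi=-2(k+1)\Pi(\di r \otimes \varphi)$ along $M$. Each term on the right carries the $E$-index of $\di r$, so it vanishes on horizontal arguments.
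\end{proof}

\subsection{The sharp bound for positive second Betti number}
Here we are in case (a). Symmetrising $\alpha \otimes \alpha$ produces three terms, so by \eqref{AT}
\begin{equation} \label{alg2}
3\vert\Pi(\alpha \otimes \alpha)\vert^2=\vert\alpha\vert^4+2\tr A^2=f^2+4\vert T\vert^2
\end{equation}
along $M$. We first evaluate the Weyl tensor of the model.

\begin{lemma} \label{model}
On $N_n$ we have $\vert W\vert^2=192n(n+1)$.
\end{lemma}
\begin{proof}
Let $\alpha$ be the pull-back of the K\"ahler form of $\mathrm{Gr}_2(\bbC^{n+2})$. Then $f$ is constant and $T=\frac{f}{4n}g$ on $\Hh$, so $3\vert\Pi(\alpha \otimes \alpha)\vert^2=\frac{n+1}{n}f^2$. Because the K\"ahler form is parallel, the only non-zero components of $\nabla\alpha$ along $M$ are $\nabla_{\partial_r}\alpha=-2\alpha$ and
$$(\nabla_X\alpha)(J_{\mu}\partial_r,Y)=-(\nabla_X\alpha)(Y,J_{\mu}\partial_r)=-\alpha(J_{\mu}X,Y), \qquad X,Y \in \Hh.$$
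Thus $\vert\nabla\alpha\vert^2=12f$, and $P=8(n+1)f$ by \eqref{P}. The $\mathrm{U}(n)$-invariant elements of $\Sym^4(\bbC^n \oplus \overline{\bbC^n})$ form a line, so $R$ is proportional to $\Pi(\alpha \otimes \alpha)$. By Lemma \ref{l-W} we conclude that $\vert W\vert^2=P^2/\vert\Pi(\alpha \otimes \alpha)\vert^2=192n(n+1)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main1}.}
By Lemma \ref{l-W} and \eqref{alg2},
\begin{equation} \label{square}
0 \leq \frac13\Big\vert R-\frac{3}{\psi}\Pi(\alpha \otimes \alpha)\Big\vert^2=\frac13\vert W\vert^2-\frac{2P}{\psi}+s^2+4\vert S\vert^2
\end{equation}
along $M$. Hence $\frac13\W(g) \geq 2\int_MP/\psi-\sigma_2-\tau$. Proposition \ref{kato} with $k=2$ and $\beta=\frac{13}{7}$ reads
$$2\int_M\frac{P}{\psi} \geq \Big(16-\frac{96n}{7}\Big)\sigma_1+\frac{26}{7}\sigma_2+\frac{1}{49}\varepsilon_1+\frac{363}{98}\varepsilon_2 .$$
Using parts (ii), (iii) and (i) of Proposition \ref{int}, in this order, we arrive at
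\begin{equation} \label{final}
\begin{split}
\frac13\W(g) &\geq \Big(8-\frac{40n}{7}\Big)\sigma_1+\frac{12}{7}\sigma_2+\frac{1}{49}\varepsilon_1+\frac{167}{98}\varepsilon_2\\
&\geq \frac{256}{7}n(2n+1)-\frac87(n-3)\sigma_1+\frac{1}{49}\varepsilon_1+\frac{55}{98}\varepsilon_2\\
&=64n(n+1)+\frac87(n-3)\int_Mp+\frac{1}{49}\varepsilon_1+\frac{55}{98}\varepsilon_2 .
\end{split}
\end{equation}
For $n \geq 3$ the last three terms are non-negative, which proves the estimate.

Suppose that equality holds. Then $\varepsilon_1=0$, that is $f\vert\di\rho\vert^2=0$. A non-zero harmonic form of an Einstein metric is real analytic, so $f>0$ on a dense set and $\rho$ is constant. Equality must also hold in Proposition \ref{kato} and in \eqref{square}. On a local leaf space of the vertical foliation, $\alpha$ is therefore a non-zero parallel $2$-form and $W=3\psi^{-1}\Pi(\alpha \otimes \alpha)$ is parallel too. The transverse quaternion K\"ahler metric is thus locally isometric to a Wolf space carrying a non-zero parallel $2$-form. By \cite{Wo} this space is $\mathrm{Gr}_2(\bbC^{n+2})$.

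A $3$-Sasaki metric is locally determined by its transverse metric, through the Konishi construction \cite{BG}. Hence $(M,g)$ is locally isometric to $N_n$. Both metrics are complete and real analytic and $N_n$ is simply connected, so $N_n$ is the universal cover of $M$. The converse is Lemma \ref{model}. \qed

\begin{rem}
For $n=2$ the second line of \eqref{final} gives $\W(g)>\frac{7680}{7}=\frac{20}{21}\cdot 1152$, which is the bound quoted in Remark \ref{rmk-I}.
\end{rem}

\subsection{The gap theorem}
We turn to case (b), for which a substitute for \eqref{alg2} is needed. Its constants do not depend on the dimension.

\begin{lemma} \label{alg4}
In case (b) we have $9\vert\Pi(\widehat{R}^2)\vert^2 \leq f^2+8\vert T\vert^2$ along $M$.
\end{lemma}
\begin{proof}
Fix a point of $M$ and write $R=\sum_i\lambda_i\,\alpha_i \otimes \alpha_i$, where $\{\alpha_i\}$ is a real orthonormal basis of $\Sym^2E$ and $\lambda_i \in \bbR$. Raising an index with the symplectic form and multiplying by $\sqrt{-1}$ turns $\alpha_i$ into a self-adjoint endomorphism $a_i \in \mathfrak{sp}(E)$. Then $A=\sum_i\lambda_i^2a_i^2$ and
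$$3\vert\Pi(\widehat{R}^2)\vert^2=\ell+2q, \qquad \ell:=\sum_i\lambda_i^4, \quad q:=\sum_{i,j}\lambda_i^2\lambda_j^2\tr(a_ia_ja_ia_j).$$
Put $t:=\tr A^2=2\vert T\vert^2$. It suffices to show that $3q \leq t$ and $3\ell \leq f^2+2t$.

Let a self-adjoint $a \in \mathfrak{sp}(E)$ act on $R \in E^{\otimes 4}$ as a derivation. The square of the norm of $a\cdot R$ consists of $4$ equal diagonal terms and $12$ equal mixed terms. Computing a mixed term on the first two indices, where $a$ acts on $a_j$ by $aa_j$ and by $-a_ja$ respectively, we find
$$0 \leq \vert a \cdot R\vert^2=4\tr(a^2A)-12\sum_j\lambda_j^2\tr(aa_jaa_j).$$
Summing over $a=\lambda_ia_i$ gives $3q \leq t$.

Now let $K$ be the sum of the $16$ transpositions $(i\,j)$ with $i \leq 4<j$, acting on $\Sym^4E \otimes \Sym^4E \subseteq E^{\otimes 8}$. The sum of all $28$ transpositions acts on the component with Young diagram $(8-m,m)$ by the sum of the contents of that diagram, and the $12$ transpositions not in $K$ act trivially. For $m=0,\ldots,4$ the eigenvalues of $K$ are thus $16,8,2,-2,-4$. In particular $K^2 \leq 12K+64$.

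Apply this to $v=R \otimes R$. We have $\vert v\vert^2=f^2$, $\langle(1\,5)v,v\rangle=t$ and $\langle(1\,5)(2\,6)v,v\rangle=\ell$. Among the ordered pairs of transpositions in $K$ there are $16$ equal pairs, $96$ pairs sharing one index and $144$ disjoint pairs. These contribute $f^2$, $t$ and $\ell$ each to $\langle K^2v,v\rangle$. Therefore
$$16f^2+96t+144\ell \leq 192t+64f^2,$$
which is $3\ell \leq f^2+2t$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main2}.}
By Lemmas \ref{l-W} and \ref{alg4} we have $P/\psi \leq \vert W\vert\,(s^2+8\vert S\vert^2)^{1/2}$. Since $\frac43xy \leq x^2+\frac49y^2$, integration gives
$$\W(g) \geq \frac43\int_M\frac{P}{\psi}-\frac49(\sigma_2+2\tau).$$
Proposition \ref{kato} with $k=4$ and $\beta=2$ reads
$$\int_M\frac{P}{\psi} \geq (16-8n)\sigma_1+2\sigma_2+\frac14\varepsilon_1+\frac52\varepsilon_2 .$$
Parts (ii) and (iii) of Proposition \ref{int} now yield
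\begin{equation*}
\begin{split}
\W(g) &\geq \frac{128-32n}{9}\sigma_1+\frac43\sigma_2+\frac13\varepsilon_1+\frac{14}{9}\varepsilon_2\\
&\geq \frac{256}{9}n(2n+1)+\frac{32}{3}\sigma_1+\frac13\varepsilon_1+\frac23\varepsilon_2 .
\end{split}
\end{equation*}
As $\sigma_1>0$ and $\varepsilon_1,\varepsilon_2 \geq 0$, the theorem is proved. \qed

\begin{rem}
The coefficient of $t^2$ in the small time expansion of $(4\pi t)^{(4n+3)/2}\tr e^{-t\Delta}/\vol(M)$ exceeds its value on the unit sphere by $\W(g)/180$. Theorems \ref{main1} and \ref{main2} are therefore also statements about the spectrum of $\Delta$.
\end{rem}

\section{Chern numbers and holomorphic functions} \label{hol}
\subsection{The second Chern class of the twistor space}
Put $d:=n+1$. The twistor space $Z$ is the orbifold quotient of $(CM,J_1)$ by the action of $\bbC^{\times}$ generated by $r\partial_r$ and $\xi_1$. Let $\mathcal{O}(1)$ be the line orbibundle such that $H^0(Z,\mathcal{O}(m))=\Hol_m$, and let $h$ be its first Chern class. The holomorphic tangent bundle of the cone descends to an extension of $TZ$ by $\mathcal{O}$, which we write as $\mathscr{T} \otimes \mathcal{O}(1)$. The holomorphic symplectic form has weight $2$, so $\mathscr{T}$ is a symplectic bundle of rank $2d$. Consequently
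\begin{equation} \label{chern}
c_1=2dh, \qquad c_2=d(2d-1)h^2+c_2(\mathscr{T}), \qquad \ch_2(TZ)=dh^2-c_2(\mathscr{T}).
\end{equation}
It is well known that the Chern classes of $\mathscr{T}$ are represented by polynomials in $W$; see \cite{DGLS} for a recent use of this fact. We need the exact constant in the first non-trivial degree.

\begin{lemma} \label{CW}
We have $\displaystyle c_2(\mathscr{T})\,h^{2n-1}=\frac{\W(g)}{64n(2n+1)}\,h^{2n+1}$.
\end{lemma}
\begin{proof}
As $\nabla(r\partial_r)=\mathrm{id}$, the bundle $\mathscr{T}$ is obtained from the tangent bundle of the cone by identifying fibres through parallel transport along the $\bbC^{\times}$-orbits. It thus inherits a connection with curvature $R$. The class $h$ is represented by a constant multiple of the K\"ahler form of $Z$. The pointwise ratio of the Chern-Weil forms of $c_2(\mathscr{T})h^{2n-1}$ and $h^{2n+1}$ is then an $\mathrm{Sp}(n)$-invariant quadratic form in $W \in \Sym^4\bbC^{2n}$. By irreducibility it equals $C_n\vert W\vert^2$, where $C_n$ depends on $n$ only.

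We compute $C_n$ on $N_n$. There $Z$ is a divisor of type $(1,1)$ in $\mathbb{P}^d \times \mathbb{P}^d$. In terms of the two hyperplane classes $h=\frac12(l_1+l_2)$; put $x:=\frac12(l_1-l_2)$. From
$$\ch_2(TZ)=\tfrac12\big((d+1)(l_1^2+l_2^2)-(l_1+l_2)^2\big)=(d-1)h^2+(d+1)x^2$$
we get $c_2(\mathscr{T})=h^2-(d+1)x^2$. Moreover
$$\frac{x^2h^{2n-1}}{h^{2n+1}}=1-4\binom{2d-2}{d-1}\Big/\binom{2d}{d}=-\frac{1}{2d-1}.$$
By Lemma \ref{model} it follows that $192n(n+1)C_n=\frac{3d}{2d-1}=\frac{3n+3}{2n+1}$.
\end{proof}

\subsection{The Hilbert series of the cone}
For $m \geq 1$ the space $\Hol_m$ is identified in \cite{NS} with the part of extremal $\xi_1$-weight in the eigenspace of the sub-Laplacian for the eigenvalue $4nm$, the lowest one possible on functions of $\mathfrak{su}(2)$-weight $m$. The series in \eqref{Hilb} thus records the multiplicities of these limiting eigenvalues.

\medskip

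\noindent{\bf Proof of Corollary \ref{main3}.}
By \eqref{chern} we have $4dc_2-(2d-1)c_1^2=4d\,c_2(\mathscr{T})$. Comparing \eqref{MY} with Lemma \ref{CW} shows that
$$\kappa=\frac{c_2(\mathscr{T})h^{2n-1}}{h^{2n+1}}=\frac{\W(g)}{64n(2n+1)} .$$
Parts (i) and (ii) are therefore restatements of Theorems \ref{main2} and \ref{main1}.

It remains to prove \eqref{Hilb}. Since $Z$ is Fano, Kodaira vanishing gives $\dim\Hol_m=\chi(Z,\mathcal{O}(m))$ for $m \geq 0$. By Kawasaki's Riemann-Roch theorem \cite{Ka} this equals $\sum_{\zeta}\zeta^m\chi_{\zeta}(m)$. Here $\zeta$ runs over finitely many roots of unity, the $\chi_{\zeta}$ are polynomials, and
$$\chi_1(m)=\int_Ze^{mh}\,\mathrm{Td}(Z)=\int_Ze^{(m+d)h}\Big(1-\frac{1}{12}\ch_2(TZ)+\ldots\Big),$$
the omitted terms having degree at least $8$. Put $\gamma:=\int_Zh^{2d-1}>0$. Using \eqref{chern} and comparing with the same formula for $\mathbb{P}^{2d-1}$, where $\kappa=0$, we find
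$$\chi_1(m)=\gamma\binom{m+2d-1}{2d-1}+\frac{\gamma\kappa}{12}\,\frac{m^{2d-3}}{(2d-3)!}+O(m^{2d-4}).$$
The terms with $\zeta \neq 1$ contribute rational functions of $t$ which are regular at $t=1$. Summation over $m$ gives \eqref{Hilb}. \qed

\end{document}
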